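\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lem}[dfn]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CI}{\mathcal I}
\newcommand{\CM}{\mathcal M}
\newcommand{\CV}{\mathcal V}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sR}{\mathsf R}
\newcommand{\sW}{\mathsf W}
\newcommand{\sY}{\mathsf Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\mathrm d}
\newcommand{\br}[1]{\langle #1\rangle}

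\begin{document}
\title{Time-periodic free fall of a rigid body in a viscous liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a rigid body that sinks under gravity in an unbounded Navier--Stokes liquid. Its motion has been expected to approach a steady fall when the effective weight is small. We show that this is false in general. There is a smooth homogeneous body, diffeomorphic to a ball, such that for all small weights and an open set of initial orientations, every weak solution starting from rest approaches a time-periodic fall that is not steady. More generally, each hyperbolic limit cycle of the Stokes approximation generates a time-periodic fall, which attracts weak solutions if the cycle is attracting. The proofs combine time-periodic maximal regularity, uniform in the period, with pointwise estimates derived from the fundamental solution.
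\end{abstract}

\section{Introduction}

We consider a rigid body $\CB$ that falls through an incompressible viscous liquid occupying its exterior $\Omega=\R^3\setminus\CB$. In a frame attached to the body and in dimensionless variables, the motion is governed by
\begin{equation}\label{eq:system}
\begin{aligned}
&\pd_tv+(v-V)\cdot\nabla v+\omega\times v-\Delta v+\nabla \mathfrak p=0,\quad \dv v=0\quad\text{in }\Omega,\\
&v|_\Gamma=V,\qquad \lim_{|y|\to\infty}v(y,t)=0,\qquad \dot\gamma=\gamma\times\omega,\\
&\int_\CB\rho\,(\pd_tV+\omega\times V)\cdot\varphi\,\dd y
=\eps\gamma\cdot\varphi(0)+\int_\Gamma\varphi\cdot \mathrm T(v,\mathfrak p)\mathbf n\,\dd S
\quad\text{for all rigid fields }\varphi .
\end{aligned}
\end{equation}
Here $v$ and $\mathfrak p$ are the velocity and pressure of the liquid, $\mathrm T$ is the Cauchy stress, and $\mathbf n$ is the normal on $\Gamma=\pd\CB$ that points into the liquid. The rigid field $V=\xi+\omega\times y$ is the unknown velocity of the body, and $\gamma\in S^2$ is the direction of gravity seen from the body. The liquid has density $1$ and the body has density $\rho$, with $m_e:=\int_\CB(\rho-1)>0$. The origin is placed at the \emph{center of weight}, that is, $\int_\CB(\rho-1)y\,\dd y=0$. For a homogeneous body this is the centroid. The parameter $\eps>0$ is the effective weight, a multiple of the Archimedes number. A \emph{steady fall} is a time-independent solution to \eqref{eq:system}.

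Existence of steady falls is due to Weinberger \cite{W73} and Serre \cite{Serre}, and Serre also constructed global weak solutions to the initial-value problem; see also the survey \cite{G02}. Whether the unsteady solutions approach a steady fall is a long-standing question. Galdi \cite{G22} calls the asymptotic behavior under a constant force a formidable open question. He records the expectation that, at least for small effective weight, a body falling without external torque tends to a steady state. Convergence to rest is known when the driving force is absent or decays; see Ervedoza, Maity and Tucsnak \cite{EMT}, Galdi \cite{G22}, and Bravin, Feireisl, Roy and Zarnescu \cite{BFRZ}. Hishida \cite{H23} proved stability of small nontrivial motions of a ball. Time-periodic motions driven by a time-periodic force were obtained by Galdi and Silvestre \cite{GS09}.

In this article we disprove the above expectation. We construct time-periodic solutions to the autonomous system \eqref{eq:system} for all small $\eps$, and we show that they are the terminal states of bodies released from rest. To our knowledge, these are the first free falls in an unbounded Navier--Stokes liquid that are proved not to become steady.

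If inertia is neglected, then $\omega=\eps A\gamma$ for a matrix $A$ determined by the body. In the slow time $\eps t$ one obtains
\begin{equation}\label{eq:ode}
\gamma'=X(\gamma):=\gamma\times A\gamma .
\end{equation}
This approximation has been studied extensively \cite{W72,GGM,Bif}, and homogeneous quadratic vector fields on $S^2$ are known to admit Hopf bifurcations \cite{LP}. However, inertia is not a regular perturbation of \eqref{eq:ode}. The liquid remembers the path of the body over times of order $\eps^{-2}$, which is much longer than the period of a cycle, and this memory fades only algebraically.

Our starting point is the method of Eiter and Shibata \cite{ES} for the flow past a translating body with prescribed small oscillations, which builds on \cite{GK,EKS}. We take three ideas from it. The linear time-periodic problem is solved frequency by frequency, with the steady mode in a homogeneous space. A cut-off then replaces the body by a compactly supported force in the whole space, whose effect is estimated pointwise by a fundamental solution. Finally, only the net drift of the body is used to improve the integrability of the flow, and the dependence on the small drift speed is tracked explicitly.

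The results of \cite{ES} do not apply to \eqref{eq:system}, because here the motion and the period are unknown, the rotations are large, and the period diverges as $\eps\to0$. We therefore let the force travel along the actual path of the body in an inertial frame, and we solve the \emph{nonlinear} whole-space problem with this force. All remaining terms are then supported near the body. The dependence on the path is controlled by an inequality of ``3G'' type. Kernel estimates of this kind in a Kato class were used for the Navier--Stokes equations by Zhang \cite{Z}. To treat weak solutions we use a relative energy inequality, as is common in stability theory \cite{HM,KPS}.

Section~\ref{sec:not} fixes the notation, and Section~\ref{sec:form} gives the precise formulation. The main results are stated in Section~\ref{sec:main}. The whole-space problem is studied in Section~\ref{sec:whole}. We construct the time-periodic solutions in Section~\ref{sec:per} and prove convergence to them in Section~\ref{sec:conv}. In Section~\ref{sec:body} we construct bodies for which \eqref{eq:ode} has an attracting cycle.

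\section{Notation}\label{sec:not}

The body $\CB$ is the closure of a bounded domain with smooth connected boundary. Its density is bounded above and below by positive constants, and we set $\rho=1$ in $\Omega$. We write $B_R(x)$ for open balls, $B_R=B_R(0)$, and we fix $b\ge1$ with $\CB\subset B_b$. Integrals without a specified domain are taken over $\R^3$, and $\|\cdot\|_q$ is the norm of $L^q(\R^3)$. We set $|u|_m=\sum_{j\le m}|\nabla^ju|$ and $\|u\|_{C^m}=\sup|u|_m$. Rigid fields are identified with pairs $(\xi,\omega)\in\R^6$, and $[a]$ is the matrix of $y\mapsto a\times y$. The Helmholtz projection in $\R^3$ is denoted by $\PP$. The Hardy--Littlewood maximal operator $\CM$ is bounded on $L^2(\R)$. Constants are independent of $\eps$, which is always assumed small.

For $\T=\R/\mathcal T\mathbb Z$ and a Banach space $\mathcal X$ we put
$\sH(\mathcal X)=H^2(\T;\mathcal X)\subset C^1(\T;\mathcal X)$.
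Bounded bilinear maps extend to these spaces.

Let $\chi\in C_0^\infty(B_{4/3})$ equal $1$ near $\overline{B_1}$, and let $\chi_R=\chi(\cdot/R)$. For solenoidal fields $u$ on $\R^3$ we define
\[
\CC_Ru=\chi_Ru-\mathbb B_R[\nabla\chi_R\cdot u],
\]
where $\mathbb B_R$ is the rescaled Bogovski\u\i\ operator of the shell $R<|y|<4R/3$. It maps functions in $H^l_0$ with mean zero boundedly into $H^{l+1}_0$. The field $\CC_Ru$ is solenoidal, equals $u$ in $B_R$, and vanishes outside $B_{4R/3}$. For this operator, and for the regularity and decay of steady Stokes flows, we refer to \cite{Gbook}.

\section{Formulation of the problem}\label{sec:form}

Let $\CV$ be the space of solenoidal fields $\varphi\in L^6(\R^3)$ with $\nabla\varphi\in L^2(\R^3)$ that coincide on $\CB$ with a rigid field $V_\varphi=(\xi_\varphi,\omega_\varphi)$. Then $|V_\varphi|\le C\|\nabla\varphi\|_2$. We extend $v$ by $V$ to $\CB$ and set
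\[
Q_V(u)=(u-V)\cdot\nabla u+\omega\times u .
\]
Then \eqref{eq:system} amounts to $\dot\gamma=\gamma\times\omega$, $V=V_v$ and
\begin{equation}\label{eq:var}
\int\rho\,(\pd_tv+Q_V(v))\cdot\varphi+\int\nabla v:\nabla\varphi=\eps\gamma\cdot\xi_\varphi
\end{equation}
for all $\varphi\in\CV$ with compact support. By the choice of the origin, $\gamma\cdot\xi_\varphi=\int g^\gamma\cdot\varphi$ with $g^\gamma=m_e^{-1}(\rho-1)\gamma$.

A velocity $V=(\xi,\omega)$ generates a \emph{placement} $y\mapsto h(t)+R(t)y$ through $\dot R=R[\omega]$ and $\dot h=R\xi$. It acts on vector fields by $(\Phi_tf)(x)=Rf(R^\top(x-h))$, and
\begin{equation}\label{eq:Phi}
\pd_t(\Phi_tf)=\Phi_t(\pd_tf-V\cdot\nabla f+\omega\times f).
\end{equation}
If $\dot\gamma=\gamma\times\omega$, then $e=R\gamma$ is constant and
\begin{equation}\label{eq:descent}
e\cdot\dot h=\gamma\cdot\xi .
\end{equation}

\begin{dfn}
Let $v_0$ belong to the $L^2$-closure of $\CV\cap L^2$, and let $\gamma_0\in S^2$. A pair $(v,\gamma)$ is a \emph{weak solution} if $v\in L^\infty(0,T;L^2)\cap L^2(0,T;\CV)$ for all $T$, if $\dot\gamma=\gamma\times\omega$ with $\gamma(0)=\gamma_0$ and $V=(\xi,\omega)=V_v$, and if for almost all $T$
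\begin{align}
\Big[\int\rho v\cdot\varphi\Big]_0^T&=\int_0^T\Big\{\int\rho v\cdot\big(\pd_t\varphi+(v-V)\cdot\nabla\varphi+\omega\times\varphi\big)-\int\nabla v:\nabla\varphi+\eps\gamma\cdot\xi_\varphi\Big\}\dd t,\label{eq:weak}\\
\Big[\frac12\int\rho|v|^2\Big]_0^T&\le\int_0^T\big(\eps\gamma\cdot\xi-\|\nabla v\|_2^2\big)\dd t .\label{eq:energy}
\end{align}
Here $v(0)=v_0$, and $\varphi\in C^1([0,\infty);\CV)$ is any field with bounded support in space.
\end{dfn}

Weak solutions exist for all data \cite{Serre}. By a cut-off in the inertial frame and a mollification in time, \eqref{eq:weak} extends to all $\CV$-valued $\varphi$ with
\begin{equation}\label{eq:test}
\Phi\varphi\in H^1(0,T;L^2)\cap L^\infty(0,T;H^1).
\end{equation}

For $\gamma\in\R^3$ let $u^\gamma\in\CV$ be the Stokes fall, defined by $\int\nabla u^\gamma:\nabla\varphi=\gamma\cdot\xi_\varphi$ for all $\varphi\in\CV$. Its rigid part is written as $V^\gamma=(K\gamma,A\gamma)$. This defines the matrix $A$ in \eqref{eq:ode}. The matrix $K$ is positive definite because $\gamma\cdot K\gamma=\|\nabla u^\gamma\|_2^2$. The field $u^\gamma$ is Lipschitz continuous, with $u^\gamma=O(|y|^{-1})$ and $\nabla u^\gamma=O(|y|^{-2})$. Hence for $L\ge b$ the field $z_L^\gamma=\CC_Lu^\gamma$ satisfies
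\begin{equation}\label{eq:z}
\|\nabla(z_L^\gamma-u^\gamma)\|_2\le CL^{-1/2}|\gamma|,\qquad\|z_L^\gamma\|_2\le CL^{1/2}|\gamma| .
\end{equation}

A \emph{cycle} is a nonconstant periodic solution $\gamma^0\colon\T\to S^2$ to \eqref{eq:ode} with minimal period $\mathcal T$. Let $-\mu$ be the mean value of $\dv_{S^2}X(\gamma^0)$. The cycle is \emph{hyperbolic} if $\mu\ne0$ and \emph{attracting} if $\mu>0$. Near the cycle there are smooth coordinates $(\vartheta,n)\in\T\times\R$ in which
\begin{equation}\label{eq:coord}
\gamma^0(\theta)=(\theta,0),\qquad X=(1+O(n))\,\pd_\vartheta+(-\mu n+O(n^2))\,\pd_n .
\end{equation}
They are obtained from tubular coordinates by multiplying $n$ with a positive function of $\vartheta$.

\section{Main results}\label{sec:main}

\subsection{Time-periodic falls}

\begin{thm}\label{thm:per}
Let \eqref{eq:ode} have a hyperbolic cycle $\gamma^0$. There is $\eps_0>0$ such that for $0<\eps\le\eps_0$ there exist $\nu>0$, $\gamma_*\colon\T\to S^2$ and $v_*$, with
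\[
v_*\in\sH\big(H^1(B_R)\cap H^2(\Omega\cap B_R)\big)\quad\text{for all }R\ge b,
\]
for which $t\mapsto(v_*,\gamma_*)(\eps\nu t)$ solves \eqref{eq:system}. With $V_*=(\xi_*,\omega_*)=v_*|_\CB$ we have
\begin{gather*}
|\nu-1|+\|\gamma_*-\gamma^0\|_{C^1(\T)}+\|\eps^{-1}V_*-V^{\gamma^0}\|_{C^1(\T)}\le C\eps^{1/4},\\
\sup_\T\|v_*\|_\infty\le C\eps,\qquad\sup_\T\|v_*\|_{5/2}\le C\eps^{3/5}.
\end{gather*}
\end{thm}

In particular, $\gamma_*$ and $\xi_*$ are not constant. The next theorem shows that these motions are attained.

\begin{thm}\label{thm:conv}
Let the cycle $\gamma^0$ be attracting. There are $c_0,\eps_0>0$ such that the following holds if
\[
0<\eps\le\eps_0,\qquad\operatorname{dist}(\gamma_0,\gamma^0(\T))\le c_0,\qquad\|v_0\|_2^2\le c_0\eps .
\]
For every weak solution $(v,\gamma)$ there is a locally Lipschitz function $\theta\colon[0,\infty)\to\R$ such that
\[
\dot\theta-\eps\nu\in L^2(0,\infty),\qquad\lim_{t\to\infty}|\gamma(t)-\gamma_*(\theta(t))|=0,\qquad v-v_*(\theta)\in L^2(0,\infty;H^1(B_R))
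\]
for all $R>0$.
\end{thm}

\subsection{Bodies that do not reach a steady fall}

The matrix $A$ depends only on the shape and on the position of the center of weight. As recalled in Section~\ref{sec:body}, there is exactly one position for which $A$ is symmetric. We denote this symmetric matrix by $S$.

\begin{thm}\label{thm:body}
\begin{enumerate}
\item[(a)] If $S$ has three distinct eigenvalues, then \eqref{eq:ode} has an attracting cycle for a nonempty open set of positions of the center of weight. Each of these positions is realized by some density.
\item[(b)] There is a smooth homogeneous body, diffeomorphic to a closed ball, for which \eqref{eq:ode} has an attracting cycle.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Consider the body from Theorem~\ref{thm:body}(b) with any constant density $\rho>1$. There are $\eps_0>0$ and a nonempty open set $\mathcal U\subset S^2$ such that for $0<\eps\le\eps_0$, $\gamma_0\in\mathcal U$ and $v_0=0$, no weak solution converges to a steady fall. Neither $\gamma(t)$ nor $\xi(t)$ has a limit as $t\to\infty$.
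\end{cor}

\begin{proof}
Theorem~\ref{thm:conv} gives $\theta(t+s)-\theta(t)\to\eps\nu s$ as $t\to\infty$, locally uniformly in $s$. Hence the limit set of $\gamma$ is the whole curve $\gamma_*(\T)$. Since $\xi-\xi_*(\theta)\in L^2(0,\infty)$, convergence of $\xi$ would force $\xi_*$ to be constant.
\end{proof}

\begin{remark}
The corollary applies in particular to every strong solution that satisfies \eqref{eq:energy}. We do not prove that weak solutions are regular or unique, and we do not claim that $\theta(t)-\eps\nu t$ converges. For other initial orientations the same body may well approach a steady fall.
\end{remark}

\section{The whole-space problem with a moving force}\label{sec:whole}

For $P=(x,s)\in\R^3\times\R$ put $\varrho(P)=|x|+|s|^{1/2}$ and $\br P=1+\varrho(P)$. The function $\varrho$ satisfies the triangle inequality. The kernel $\sE(\tau)$ of $e^{\tau\Delta}\PP$ obeys Oseen's classical bound $|\nabla^j\sE|\le C\varrho^{-3-j}$. Together with the local Schauder estimate for $\PP$, this gives
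\begin{equation}\label{eq:kernel}
|\nabla^j(\sE(\tau)*f)(x)|\le C\|f\|_{C^{j+1}}\br{(x,\tau)}^{-3-j}
\end{equation}
for $f$ supported in a fixed ball. For bounded $G$ we have
\begin{equation}\label{eq:Pdiv}
|\PP\dv G(x)|\le C\|G\|_{C^2(B_1(x))}+C\int(1+|x-x'|)^{-4}|G(x')|\,\dd x' .
\end{equation}
We set $\CE F(t)=\int_0^\infty\sE(\tau)*F(t-\tau)\,\dd\tau$ and study the Navier--Stokes equations in the form
\begin{equation}\label{eq:W}
\sW=\CE F-\CE\dv(\sW\otimes\sW),
\end{equation}
where the divergence acts on the kernel. This equation is invariant under rigid motions and time shifts.

Let $\CI$ be the convolution with $\varrho^{-4}$ on $\R^3\times\R$, and let $\|H\|_*=\sup_t(\|H(t)\|_{5/2}+\|H(t)\|_\infty)$. Then
\begin{equation}\label{eq:bil}
|\CE\dv(\sW_1\otimes\sW_2)|_m\le C\,\CI(|\sW_1|_m|\sW_2|_m).
\end{equation}
We have $\|\varrho^{-4}(\cdot,s)\|_1=C|s|^{-1/2}$ and $\|\varrho^{-4}(\cdot,s)\|_{5/3}=C|s|^{-11/10}$. The inequalities of H\"older and Young therefore give, for $2\le q\le\infty$,
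\begin{equation}\label{eq:young}
\|\CI(HG)(t)\|_q\le C\|H\|_*\int_\R k(s)\|G(t-s)\|_q\,\dd s,\qquad k(s)=\min\{|s|^{-1/2},|s|^{-11/10}\}.
\end{equation}
Note that $k\in L^1(\R)$.

\subsection{Existence and dependence on the force}

\begin{lem}\label{lem:W}
Fix $\kappa,M>0$. Let $J$ be an interval, and let $h\colon J\to\R^3$ satisfy
\begin{equation}\label{eq:drift}
|h(t)-h(s)|\ge\kappa\eps|t-s|-M\qquad(s,t\in J).
\end{equation}
Let $F(t)=0$ for $t\notin J$. For $t\in J$ let $F(t)$ be supported in $\overline{B_{4b}(h(t))}$ with $\|F(t)\|_{C^5}\le M\eps$. Then, for small $\eps$, equation \eqref{eq:W} has a solution with
\[
\||\sW|_4\|_*\le C\eps^{3/5},\qquad\sup_t\|\sW(t)\|_{C^4}\le C\eps ,
\]
where $C$ does not depend on $J$. The solution is unique among fields with sufficiently small norm $\|\cdot\|_*$. If $J$ is bounded, then $\sW\in L^\infty(J;H^2)$ and $\pd_t\sW\in L^\infty(J;L^2)$.
\end{lem}

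\begin{proof}
By \eqref{eq:kernel} we have $|\CE F(t)|_4\le C\eps\sum_lG_l$, where $l=1,2,4,\dots$ and
\[
G_l(x)=\int_{\{l^2\le1+\tau<4l^2,\ t-\tau\in J\}}(l+|x-h(t-\tau)|)^{-3}\,\dd\tau .
\]
Clearly $\|G_l\|_\infty\le Cl^{-1}$ and $\|G_l\|_{3/2}\le Cl$. By \eqref{eq:drift}, the path $h$ spends a time at most $Cr/\eps$ in any ball of radius $r\ge1$. Hence also $\|G_l\|_\infty\le C\eps^{-1}l^{-2}$, and interpolation gives $\|G_l\|_{5/2}\le C\eps^{-2/5}l^{-1/5}$. Summation over $l$ shows that $\CE F$ satisfies the asserted bounds.

By \eqref{eq:bil} and \eqref{eq:young}, the Picard iteration is a contraction on a small ball in the norm $\||\cdot|_4\|_*$, and uniqueness follows in the same way. Estimate \eqref{eq:young} with $q=\infty$ gives the $C^4$ bound. With $q=2$ it gives the $H^2$ bound for bounded $J$, and the differential equation then controls $\pd_t\sW$.
\end{proof}

The next lemma shows that the nonlinear term preserves the decay of the fundamental solution.

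\begin{lem}\label{lem:3G}
Let $\sW,\sW^*$ be the solutions from Lemma~\ref{lem:W} for two forces $F,F^*$, possibly with different paths and intervals, and let $\sY=\sW-\sW^*$. Suppose that $|\CE(F-F^*)|_2\le\Psi$ at all times $s\le t$, where
\[
\Psi=\int\br{\cdot-P}^{-3}\,\dd\lambda_3(P)+\int\br{\cdot-P}^{-4}\,\dd\lambda_4(P)
\]
with positive measures $\lambda_3,\lambda_4$ on $\R^3\times\R$. Then at all times $s\le t$
\[
|\sY-\CE(F-F^*)|_2\le C\eps^{3/5}\Psi,\qquad|\PP\dv(\sW\otimes\sW-\sW^*\otimes\sW^*)|\le C\eps\Psi .
\]
\end{lem}

\begin{proof}
For $\alpha\in\{3,4\}$ we claim that
\begin{equation}\label{eq:3G}
\varrho(P_1-P_2)^{-4}\br{P_2-P}^{-\alpha}\le16\br{P_1-P}^{-\alpha}\big(\varrho(P_1-P_2)^{-4}+\varrho(P_2-P)^{-4}\big).
\end{equation}
This is clear if $\br{P_2-P}\ge\frac12\br{P_1-P}$. Otherwise $\varrho(P_1-P_2)\ge\frac12\br{P_1-P}\ge\br{P_2-P}$, so the left-hand side is at most $\varrho(P_1-P_2)^{-\alpha}\br{P_2-P}^{-4}$, and the claim follows.

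Let $H=(|\sW|_2+|\sW^*|_2)1_{\{s\le t\}}$. Then $\sup\CI H\le C\eps^{3/5}$ by \eqref{eq:young}, and \eqref{eq:3G} yields $\CI(H\Psi)\le C\eps^{3/5}\Psi$. By \eqref{eq:bil},
\[
|\sY-\CE(F-F^*)|_2\le C\,\CI(H|\sY|_2)\qquad(s\le t).
\]
Since $|\sY|_2$ is bounded, iteration gives $|\sY|_2\le2\Psi$, and then the first estimate.

The case distinction above also shows that $\int(1+|x-x'|)^{-4}\Psi(x',s)\,\dd x'\le C\Psi(x,s)$. Moreover, the values of $\Psi(\cdot,s)$ on a unit ball are comparable. The second estimate thus follows from \eqref{eq:Pdiv} and $H\le C\eps$.
\end{proof}

\subsection{Slowly oscillating forces}

In this subsection and in Section~\ref{sec:per}, functions of $\theta\in\T$ are regarded as functions of time through $\theta=\eps\nu t$, with $\frac12\le\nu\le2$. Thus $\pd_t=\eps\nu\pd_\theta$.

\begin{lem}\label{lem:slow}
Let $f$ be supported in $\overline{B_{4b}}$, and let $\|f\|_{\sH(C^7)}+\|V\|_{\sH(\R^6)}\le M\eps$. Assume that the placement generated by $V$ satisfies \eqref{eq:drift} on $\R$. Let $\sW$ solve \eqref{eq:W} with $F=\Phi f$, and put $W=\Phi^{-1}\sW$ and $Y=W-\CE f$. Then $W$ is periodic and satisfies
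\begin{equation}\label{eq:Wbody}
\pd_tW+Q_V(W)-\Delta W+\nabla\pi=f,\qquad\nabla\pi=(I-\PP)(f-\dv(W\otimes W)).
\end{equation}
For every $R>0$,
\begin{align*}
\|W\|_{\sH(H^2(B_R))}+\|\nabla\pi\|_{\sH(L^2(B_R))}&\le C_R\,\eps,\\
\|Y\|_{\sH(H^2(B_R))}+\|\pd_tY\|_{\sH(L^2(B_R))}&\le C_R\,\eps^{3/2}.
\end{align*}
\end{lem}

\begin{proof}
A shift by the period $T=\mathcal T/(\eps\nu)$ changes $\Phi$ by a fixed rigid motion. Hence $W$ is periodic by uniqueness, and \eqref{eq:Wbody} follows from \eqref{eq:Phi}. For fields $G$ such that $\Phi^{-1}G$ is periodic, set
\[
[\![G]\!]_m=\sum_{j=0}^2\eps^{-j}\Big(\frac1T\int_0^T\|\pd_t^jG\|_{C^m}^2\,\dd t\Big)^{1/2}.
\]
This quantity also bounds $\eps^{-j}\sup_t\|\pd_t^jG\|_{C^m}$ for $j=0,1$, up to a constant. From \eqref{eq:Phi} we obtain
\begin{equation}\label{eq:frames}
[\![F]\!]_5\le C\eps,\qquad\|\Phi^{-1}G\|_{\sH(C^m(B_R))}\le C_R[\![G]\!]_{m+2}.
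\end{equation}

We differentiate \eqref{eq:W} in time. The resulting estimates hold uniformly for the Picard iterates and pass to the limit. The force $\eps^{-1}\pd_tF$ satisfies the assumptions of Lemma~\ref{lem:W}. Therefore \eqref{eq:young} gives $\||\pd_t\sW|_4\|_*\le C\eps^{8/5}$ and $\|\pd_t\sW\|_{C^4}\le C\eps^2$. For the second derivative, \eqref{eq:kernel} and \eqref{eq:young} give
\[
\|\pd_t^2\sW(t)\|_{C^4}\le C\int_0^\infty\frac{\|\pd_t^2F(t-\tau)\|_{C^5}}{(1+\tau)^{3/2}}\,\dd\tau+C\eps^{3/5}\big(k*\|\pd_t^2\sW\|_{C^4}\big)(t)+C\eps^{18/5},
\]
where the last two terms come from the nonlinearity. Young's inequality for periodic functions, together with \eqref{eq:Pdiv}, now yields
\begin{equation}\label{eq:slow1}
[\![\sW]\!]_4\le C\eps,\qquad[\![\sW-\CE F]\!]_4\le C\eps^{8/5},\qquad[\![\PP\dv(\sW\otimes\sW)]\!]_2\le C\eps^2 .
\end{equation}
With \eqref{eq:frames}, this proves the bounds for $W$ and $\nabla\pi$.

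Next we write
\[
\Phi_t^{-1}\CE F(t)-\CE f(t)=\int_0^\infty\sE(\tau)*\big(\Phi_t^{-1}\Phi_{t-\tau}f(t-\tau)-f(t-\tau)\big)\,\dd\tau .
\]
For $\tau\ge1/\eps$, each of the two terms has norm at most $C_R\eps\tau^{-3/2}$ in $\sH(C^2(B_R))$, by \eqref{eq:kernel} and \eqref{eq:frames}. For $\tau\le1/\eps$, regard the rigid motion $\Phi_t^{-1}\Phi_{t-\tau}$ as an element of the Banach algebra $\sH(\R^{4\times4})$. It solves a linear differential equation in $\tau$ with coefficient of norm $O(\eps)$, so it differs from the identity by $O(\eps\tau)$. Hence the difference in parentheses is supported in a fixed ball and has norm $O(\eps^2\tau)$ in $\sH(C^3)$. The integral is therefore bounded by
\[
C\eps^2\int_0^{1/\eps}\tau(1+\tau)^{-3/2}\,\dd\tau+C_R\eps\int_{1/\eps}^\infty\tau^{-3/2}\,\dd\tau\le C_R\eps^{3/2}.
\]
With \eqref{eq:slow1} this gives the bound for $Y$. The bound for $\pd_tY$ follows from
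\[
\pd_tY=\Delta Y+V\cdot\nabla W-\omega\times W-\PP\dv(W\otimes W).\qedhere
\]
\end{proof}

\section{Existence of time-periodic solutions}\label{sec:per}

\subsection{The linear problem}

We use the following interior estimate. If $i\sigma u-\Delta u+\nabla\mathfrak p=g$ and $\dv u=0$ in a bounded domain $O$, and if $O'\Subset O$, then
\begin{equation}\label{eq:int}
|\sigma|\|u\|_{H^l(O')}+\|u\|_{H^{l+2}(O')}+\|\nabla\mathfrak p\|_{H^l(O')}\le C\big(\|g\|_{H^l(O)}+\|u\|_{H^1(O)}+\|\nabla\mathfrak p\|_{L^2(O)}\big)
\end{equation}
with $C$ independent of $\sigma\in\R$. Indeed, the pressure is estimated from $\Delta\mathfrak p=\dv g$. One then localizes $(i\sigma-\Delta)u=g-\nabla\mathfrak p$, uses that $(|\sigma|+|\eta|^2)/(i\sigma+|\eta|^2)$ is a bounded Fourier multiplier, and argues by induction on $l$.

Put $O_l=\{|y|>(2+l/10)b\}$ for $l=1,\dots,10$. We use two Hilbert spaces of fields supported in $\overline{B_{4b}}$:
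\[
\CG=L^2(\R^3)\cap\bigcap_{l=1}^9H^l(O_l),\qquad
\mathcal Z=H^1(\R^3)\cap H^2(\CB)\cap H^2(\Omega)\cap\bigcap_{l=1}^9H^{l+1}(O_l).
\]
Note that $\mathcal Z\subset L^\infty$.

\begin{lem}\label{lem:lin}
Let $\gamma\in H^3(\T;\R^3)$ and $g\in\sH(\CG)$. There is a unique $u\in\sH(\CV)$ with $\pd_tu\in\sH(L^2)$ such that
\begin{equation}\label{eq:lin}
\int\rho\,\pd_tu\cdot\varphi+\int\nabla u:\nabla\varphi=\eps\gamma\cdot\xi_\varphi+\int g\cdot\varphi\qquad(\varphi\in\CV\cap L^2).
\end{equation}
It has the form $u=Z^0+\CE f$, where $Z^0=\CC_{3b}u$ and $f$ is supported in $\overline{B_{4b}}$. With $C$ independent of $\eps$ and $\nu$,
\begin{align}
\|Z^0\|_{\sH(\mathcal Z)}+\|f\|_{\sH(H^9)}&\le C\big(\eps\|\gamma\|_{H^2}+\|g\|_{\sH(\CG)}\big),\label{eq:lin1}\\
\|V_u-\eps V^\gamma\|_{\sH(\R^6)}&\le C\big(\eps^{5/4}\|\gamma\|_{H^3}+\|g\|_{\sH(\CG)}\big).\label{eq:lin2}
\end{align}
\end{lem}

\begin{proof}
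By Plancherel's theorem it suffices to treat a single Fourier mode, for which $\pd_t$ becomes $i\sigma$ with $\sigma=2\pi\eps\nu j/\mathcal T$, $j\in\mathbb Z$. The right-hand side of \eqref{eq:lin} is given by the force $\hat g=\eps g^\gamma+g\in\CG$. The Lax--Milgram lemma gives a unique solution, in $\CV$ if $\sigma=0$ and in $\CV\cap L^2$ otherwise. Testing with $\bar u$ and taking real and imaginary parts, we get
\[
\|\nabla u\|_2+|\sigma|\|u\|_2\le C\|\hat g\|_2 .
\]
Regularity for the steady Stokes system with force $g-i\sigma u$ then bounds $u$ in $H^2(\Omega\cap B_{6b})$. It also bounds the pressure $\mathfrak p$ in $H^1(\Omega\cap B_{6b})$, if $\mathfrak p$ is normalized to have mean zero there. Now \eqref{eq:int} bounds $(\sigma u,u,\mathfrak p)$ in $H^l\times H^{l+2}\times H^{l+1}$ on $O_{l+1}\cap B_{5b}$ for $l\le9$.

The field $u-Z^0$, with the pressure $(1-\chi_{3b})\mathfrak p$, solves the whole-space Stokes resolvent problem with force
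\[
f=(1-\chi_{3b})g+2\nabla\chi_{3b}\cdot\nabla u+(\Delta\chi_{3b})u-\mathfrak p\nabla\chi_{3b}+(i\sigma-\Delta)\mathbb B_{3b}[\nabla\chi_{3b}\cdot u].
\]
Uniqueness for that problem gives $u-Z^0=\CE f$, and \eqref{eq:lin1} follows.

For \eqref{eq:lin2} we may assume $g=0$. It suffices to show that $|V_u-\eps V^\gamma|\le C\eps|\sigma|^{1/4}|\gamma|$ for each mode. This is clear for $\sigma=0$ and for $|\sigma|\ge1$. Otherwise we test the equation for $w=u-\eps z_L^\gamma$ with $\bar w$. By \eqref{eq:z},
\[
|\sigma|\|w\|_2^2+\|\nabla w\|_2^2\le C\eps^2(|\sigma|L+L^{-1})|\gamma|^2 .
\]
Since $V_w=V_u-\eps V^\gamma$, the choice $L=b|\sigma|^{-1/2}$ completes the proof.
\end{proof}

\subsection{The nonlinear problem}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
We define a map on the set
\[
\mathcal S=\big\{(g,\beta)\in\sH(\CG)\times\sH(\R^6)\ \big|\ \|g\|\le\eps^{5/4},\ \|\beta\|\le\eps^{1/8}\big\}.
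\]
We write $\beta_\omega$ for the angular part of $\beta$.

\emph{Step 1: the motion of the body.} We solve
\begin{equation}\label{eq:odeper}
\nu\gamma'=\gamma\times(A\gamma+\beta_\omega(\theta))\quad\text{on }\T,\qquad\int_\T\big(\vartheta(\gamma(\theta))-\theta\big)\,\dd\theta=0
\end{equation}
for $(\gamma,\nu)$ near $(\gamma^0,1)$. In the coordinates \eqref{eq:coord}, the linearization at $\beta=0$ is
\[
(\vartheta_1,n_1,\nu_1)\mapsto(\vartheta_1'+\nu_1-\alpha n_1,\ n_1'+\mu n_1),\qquad\int_\T\vartheta_1=0,
\]
with a smooth function $\alpha$ on $\T$. Since $\mu\neq0$, this is an isomorphism onto $H^2\times H^2$ when $\vartheta_1,n_1\in H^3$. The same holds with $C^0$ and $C^1$ in place of $H^2$ and $H^3$. The implicit function theorem gives a locally unique solution with
\begin{equation}\label{eq:gam}
\|\gamma-\gamma^0\|_{H^3}+|\nu-1|\le C\|\beta\|_{\sH(\R^6)} .
\end{equation}
Put $V=\eps(V^\gamma+\beta)$. Then $\pd_t\gamma=\gamma\times\omega$. Since $K$ is positive definite, there is a constant $\kappa>0$ such that
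\begin{equation}\label{eq:kappa}
\gamma\cdot\xi\ge2\kappa\eps .
\end{equation}
By \eqref{eq:descent}, the placement generated by $V$ satisfies \eqref{eq:drift}.

\emph{Step 2: the flow.} Let $u=Z^0+\CE f$ be given by Lemma~\ref{lem:lin}. Since $H^9\subset C^7$, Lemma~\ref{lem:slow} applies to $(f,V)$ and yields $W=\CE f+Y$. We apply \eqref{eq:int} to the Fourier modes of \eqref{eq:Wbody}, with right-hand side $f-Q_V(W)$, on finitely many shrinking balls. Each application gains one derivative, and we obtain
\begin{equation}\label{eq:Whigh}
\|W\|_{\sH(H^{10}(B_{5b}))}\le C\eps .
\end{equation}
Define
\[
Z=Z^0-\CC_bY,\qquad v=W+Z=u+(Y-\CC_bY),
\]
and
\[
\tilde g=(\pd_t-\Delta)\CC_bY+Q_V(W)-\rho\,Q_V(v),\qquad\tilde\beta=\eps^{-1}V_u-V^\gamma .
\]

\emph{Step 3: self-mapping.} The field $\tilde g$ vanishes outside $B_{4b}$. Lemma~\ref{lem:slow} and \eqref{eq:lin1} give $\|\tilde g\|_{\sH(L^2)}\le C\eps^{3/2}$. On $O_l$ we have $\CC_bY=0$, so that
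\[
-\tilde g=(W+Z^0-V)\cdot\nabla Z^0+Z^0\cdot\nabla W+\omega\times Z^0 .
\]
By \eqref{eq:lin1} and \eqref{eq:Whigh}, this is $O(\eps^2)$ in $\sH(H^l(O_l))$ for $l\le9$. Using also \eqref{eq:lin2}, we arrive at
\begin{equation}\label{eq:self}
\|\tilde g\|_{\sH(\CG)}\le C\eps^{3/2},\qquad\|\tilde\beta\|_{\sH(\R^6)}\le C\eps^{1/4}.
\end{equation}
Hence $(g,\beta)\mapsto(\tilde g,\tilde\beta)$ maps $\mathcal S$ into itself for small $\eps$.

\emph{Step 4: continuity.} Let $(g_j,\beta_j)\rightharpoonup(g,\beta)$ weakly in $\mathcal S$. Then $\beta_j\to\beta$ uniformly, so $\gamma_j$, $\nu_j$ and $V_j$ converge to the corresponding quantities for $\beta$. The Fourier modes of $u_j$ converge weakly, and by compactness $f_j\to f$ in $C^0(\T;C^5)$. We normalize the placements at $t=0$, so that they converge locally uniformly.

The fields $\sW_j$ are bounded in $\|\cdot\|_*$ and equicontinuous. By H\"older's inequality the integrals in \eqref{eq:W} have uniformly small tails. Thus every locally uniform limit of a subsequence solves the limit equation, and it equals $\sW$ by uniqueness. It follows that $(\tilde g_j,\tilde\beta_j)\to(\tilde g,\tilde\beta)$ in distributions, and hence weakly. As $\mathcal S$ is convex, weakly compact and weakly metrizable, the Schauder--Tychonoff theorem gives a fixed point.

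\emph{Step 5: conclusion.} At the fixed point, $V=V_u=v|_\CB$. The field $Y-\CC_bY$ vanishes on $\CB$, and $(\pd_t-\Delta)Y+Q_V(W)$ is a gradient. Hence \eqref{eq:lin} gives, for compactly supported $\varphi\in\CV$,
\[
\int\rho\,\pd_tv\cdot\varphi+\int\nabla v:\nabla\varphi=\eps\gamma\cdot\xi_\varphi+\int\big(g-Q_V(W)-(\pd_t-\Delta)\CC_bY\big)\cdot\varphi .
\]
Since $g=\tilde g$, this is \eqref{eq:var}. The asserted estimates follow from \eqref{eq:gam}, \eqref{eq:self} and Lemma~\ref{lem:W}. The latter also shows that $v$ vanishes at infinity.
\end{proof}

We mark the fields at the fixed point by a star. Thus $v_*=W_*+Z_*$ and $V_*=\eps(V^{\gamma_*}+\beta)$ with $\|\beta\|_{C^1}\le C\eps^{1/4}$. The fields $f_*$ and $Z_*$ are supported in $\overline{B_{4b}}$, and
\begin{equation}\label{eq:star}
\|f_*\|_{C^1(\T;C^7)}+\|Z_*\|_{C^1(\T;H^1\cap L^\infty)}+\|W_*\|_{C^1(\T;C^2(B_{4b}))}\le C\eps .
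\end{equation}

\section{Convergence to the time-periodic solution}\label{sec:conv}

Let $\mu>0$, and let $(v,\gamma)$ be a weak solution with placement $\Phi$. From now on $\theta$ denotes a phase adapted to this solution, and primes denote derivatives on $\T$.

\subsection{The phase}

Fix $a>0$ so small that the $n$-component of $X$ satisfies $\pd_nX^n\le-3\mu/4$ for $|n|\le2a$. Write $\gamma_*=(\vartheta_*,n_*)$ in the coordinates \eqref{eq:coord}. Then $\vartheta_*'-1$, $n_*$ and $n_*'$ are $O(\eps^{1/4})$. As long as $|n(\gamma(t))|\le a$, we define continuous functions $\theta$ and $d$ by
\[
\vartheta_*(\theta(t))=\vartheta(\gamma(t)),\qquad d(t)=n(\gamma(t))-n_*(\theta(t)).
\]
Starred quantities are evaluated at $\theta(t)$ unless stated otherwise. Then $|d|$ is comparable to $|\gamma-\gamma_*|$. We set
\[
D=|V-V_*|+\eps|d|,\qquad D_\omega=|\omega-\omega_*|+\eps|d|,\qquad r=\omega-\omega_*-\eps A(\gamma-\gamma_*).
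\]
We work on an interval $[0,T]$ on which
\begin{equation}\label{eq:boot}
|n(\gamma(t))|\le a,\qquad\int_0^TD^2\,\dd t\le\eps .
\end{equation}
These functions are extended by zero outside $[0,T]$, and $\|\cdot\|$ denotes the norm of $L^2(0,T)$. All constants are independent of $T$.

\begin{lem}\label{lem:ode}
We have
\[
|\dot\theta-\eps\nu|+\Big|\frac{\dd}{\dd t}(\gamma-\gamma_*)\Big|\le CD_\omega,\qquad\sup_{[0,T]}d^2+\eps\|d\|^2\le Cd(0)^2+C\eps^{-1}\|r\|^2 .
\]
\end{lem}

\begin{proof}
By definition of $r$,
\[
\dot\gamma=\eps\gamma\times(A\gamma+\beta_\omega(\theta))+\gamma\times r .
\]
By \eqref{eq:odeper}, the first term equals $\eps\nu\gamma_*'$ when $d=0$. The $\vartheta$-component therefore gives $\dot\theta-\eps\nu=O(\eps|d|+|r|)$. Since $|r|\le CD_\omega$, the first estimate follows. The $n$-component, together with $n_*'=O(\eps^{1/4})$, gives $d\,\dot d\le-\frac12\eps\mu d^2+C|d||r|$. This implies the second estimate.
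\end{proof}

\subsection{The far field}

By \eqref{eq:kappa} we have $\gamma\cdot\xi\ge2\kappa\eps-CD$, and by \eqref{eq:boot} we have $\int_s^tD\le(\eps(t-s))^{1/2}$. So \eqref{eq:descent} shows that the path $h$ of the weak solution satisfies \eqref{eq:drift} on $[0,T]$ with a fixed $M$. Let $\sW$ be the solution from Lemma~\ref{lem:W} for the force
\[
F(t)=\Phi_tf_*(\theta(t))\,1_{[0,T]}(t),
\]
and put $W=\Phi^{-1}\sW$ and $Y=W-W_*(\theta)$. Then $W(0)=0$, and $W$ satisfies \eqref{eq:Wbody} with $f=f_*(\theta)$. We further define
\[
\ell(\tau)=1+\tau^{1/2}+\eps\tau,\qquad\zeta(t)=\int_t^\infty\ell(\tau)^{-3}\,\dd\tau .
\]
Splitting the integrals at $\eps^{-2}$, we find
\begin{equation}\label{eq:ell}
\int_0^\infty\frac{\tau}{\ell^3}\,\dd\tau\le\frac C\eps,\qquad\int_0^\infty\frac\tau{\ell^4}\,\dd\tau+\int_0^\infty\zeta^2\,\dd t\le C|\log\eps| .
\end{equation}

\begin{lem}\label{lem:Y}
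For every $R>0$ and almost every $t\in(0,T)$,
\begin{align}
\|Y(t)\|_{C^0(B_R)}&\le C_R\big(\CM D_\omega+\eps^{1/2}\CM D+\eps\zeta\big)(t),\label{eq:Y0}\\
\|\nabla Y(t)\|_{C^1(B_R)}&\le C_R\big(\eps^{1/2}\CM D+\eps\zeta\big)(t),\label{eq:Y1}\\
\|\pd_tY(t)\|_{C^0(B_{4b})}&\le C\big(\eps^{1/2}\CM D+\eps\zeta\big)(t).\label{eq:Yt}
\end{align}
\end{lem}

\begin{proof}
Fix $t$. We compare the weak solution with the periodic fall that has the same placement and the same phase at time $t$. Its phase is $\theta^*(s)=\theta(t)+\eps\nu(s-t)$. Let $(\hat h,\hat R)$ be its placement as a function of the phase, and let $(h^*,R^*)(s)=(\hat h,\hat R)(\theta^*(s))$. Its force $F^*$ and its whole-space field $\sW^*$ satisfy \eqref{eq:W}, and $Y(t)=\Phi_t^{-1}(\sW-\sW^*)(t)$.

\emph{Step 1: the two paths.} Let $0\le s\le t$ and $\tau=t-s$. The placement $(\hat h,\hat R)(\theta(s))$ is generated by the velocity $(\eps\nu)^{-1}\dot\theta\,V_*(\theta)$. By Lemma~\ref{lem:ode}, this differs from $V_*(\theta)$ by $O(D_\omega)$. Integrating backwards from time $t$, we get
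\begin{align*}
|R(s)-\hat R(\theta(s))|&\le C\int_s^tD_\omega,\\
|h(s)-\hat h(\theta(s))|&\le C\int_s^t\big(D+\eps|R-\hat R(\theta)|\big).
\end{align*}
Moreover, $|\theta(s)-\theta^*(s)|\le C\int_s^tD_\omega$, and $\hat h$ and $\hat R$ are Lipschitz continuous uniformly in $\eps$. Hence
\begin{equation}\label{eq:paths}
\begin{aligned}
|R-R^*|(s)+|\theta-\theta^*|(s)&\le C\Lambda_1(s),&\Lambda_1(s)&:=\tau\,\CM D_\omega(t),\\
|h-h^*|(s)&\le C\Lambda_2(s),&\Lambda_2(s)&:=\tau\,\CM D(t)+\eps\tau^2\CM D_\omega(t).
\end{aligned}
\end{equation}

\emph{Step 2: the linear part.} Let $P_s=(h(s),s)$ and $P_s^*=(h^*(s),s)$. Let $\tilde F(s)$ be the translate of $F^*(s)$ by $h(s)-h^*(s)$. By \eqref{eq:star} and \eqref{eq:paths}, the field $F(s)-\tilde F(s)$ is supported in $\overline{B_{4b}(h(s))}$ and has $C^3$ norm at most $C\eps\Lambda_1(s)$.

For the contribution of $\tilde F(s)-F^*(s)$ at a point $P$ we use \eqref{eq:kernel}. We apply the mean value theorem if $|h-h^*|(s)$ is less than half the minimum of $\br{P-P_s}$ and $\br{P-P_s^*}$. Otherwise we estimate the two terms separately. For $s<0$ only $F^*$ contributes. Altogether, for $j\le2$ and all $P$ with time at most $t$, we obtain $|\nabla^j\CE(F-F^*)(P)|\le C\Psi_j(P)$, where
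\begin{align*}
\Psi_j(P)={}&\eps\int_0^t\Big(\Lambda_1(s)\br{P-P_s}^{-3-j}+\Lambda_2(s)\big(\br{P-P_s}^{-4-j}+\br{P-P_s^*}^{-4-j}\big)\Big)\dd s\\
&+\eps\int_{-\infty}^0\br{P-P_s^*}^{-3-j}\,\dd s .
\end{align*}
Now let $P=(x,t)$ with $|x-h(t)|\le R$. Both paths satisfy \eqref{eq:drift} and pass through $h(t)$ at time $t$. Hence $\br{P-P_s}$ and $\br{P-P_s^*}$ are at least $c_R\ell(\tau)$. Using $\eps\tau\le\ell$ and \eqref{eq:ell}, we obtain
\begin{align*}
\Psi_0(P)&\le C_R\big(\CM D_\omega+\eps|\log\eps|\,\CM D+\eps\zeta\big)(t),\\
\Psi_1(P)+\Psi_2(P)&\le C_R\big(\eps|\log\eps|\,\CM D+\eps\zeta\big)(t).
\end{align*}

\emph{Step 3: the nonlinear part.} Lemma~\ref{lem:3G} applies with $\Psi=C\Psi_0$. It gives
\[
|\nabla^j(\sW-\sW^*)|\le C\Psi_j+C\eps^{3/5}\Psi_0\qquad(j\le2),
\]
which proves \eqref{eq:Y0} and \eqref{eq:Y1}. When we subtract the equations \eqref{eq:Wbody} for $W$ and $W_*$, the forces cancel, and
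\begin{align*}
\pd_tY={}&(\eps\nu-\dot\theta)W_*'+\Delta Y+(V-V_*)\cdot\nabla W-(\omega-\omega_*)\times W\\
&+V_*\cdot\nabla Y-\omega_*\times Y-\PP\dv(W\otimes W-W_*\otimes W_*).
\end{align*}
Estimate \eqref{eq:Yt} now follows from \eqref{eq:star}, \eqref{eq:Y0}, \eqref{eq:Y1}, Lemma~\ref{lem:3G}, Lemma~\ref{lem:ode}, and $D\le\CM D$ almost everywhere.
\end{proof}

The coefficient of $\CM D_\omega$ in \eqref{eq:Y0} is not small. This is harmless, because to leading order $Y$ is a uniform flow near the body. Such a flow carries the body along without turning it, and we build this into the comparison field.

\subsection{The relative energy}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Let $L\ge4b$ be a radius to be fixed later. Constants that depend on $L$ are denoted by $C_L$. With $Y_0(t)=Y(0,t)$, define
\[
Z=Z_*-\CC_b[Y-Y_0]+\eps z_L^{\gamma-\gamma_*},\qquad U=W+Z,\qquad w=v-U .
\]
On $\CB$ the field $U$ is rigid, and
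\begin{equation}\label{eq:rigid}
V-V_*=(Y_0,0)+\eps V^{\gamma-\gamma_*}+V_w .
\end{equation}
In particular, $r=\omega_w$. The field $U$ satisfies \eqref{eq:test}. Moreover, $\|U(0)\|_2\le C_L\eps$, and $Z$ is supported in $B_{2L}$ with $\|Z\|_{H^1\cap L^\infty}\le C_L\eps$.

\emph{Step 1: the inequality.} We subtract \eqref{eq:weak} with $\varphi=U$ from \eqref{eq:energy} and add the identity
\[
\frac{\dd}{\dd t}\frac12\int\rho|U|^2=\int\rho\,U\cdot\big(\pd_tU+(v-V)\cdot\nabla U+\omega\times U\big).
\]
This gives
\begin{equation}\label{eq:rel}
\int_0^T\|\nabla w\|_2^2\,\dd t\le\frac12\int\rho|w(0)|^2+\int_0^T|\mathcal R|\,\dd t,
\end{equation}
where
\[
\mathcal R=\int\rho\,\big(\pd_tU+Q_V(U)+w\cdot\nabla U\big)\cdot w+\int\nabla U:\nabla w-\eps\gamma\cdot\xi_w .
\]
By the equation \eqref{eq:Wbody} for $W$,
\[
\mathcal R=\int\rho\,(w\cdot\nabla U)\cdot w+\int(N+f_*)\cdot w+\int\nabla Z:\nabla w-\eps\gamma\cdot\xi_w,
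\]
with the compactly supported field
\[
N=\pd_tZ+(U-V)\cdot\nabla Z+Z\cdot\nabla W+\omega\times Z+(\rho-1)\big(\pd_tU+Q_V(U)\big).
\]
Let $N_*$ be the same expression formed with $(v_*,W_*,Z_*,V_*)$ and with $\eps\nu\pd_\theta$ in place of $\pd_t$. Since $v_*$ solves \eqref{eq:var},
\[
\int(N_*+f_*)\cdot w+\int\nabla Z_*:\nabla w=\eps\gamma_*\cdot\xi_w .
\]
All terms here have compact support, so this identity holds for every $w\in\CV$. We subtract it and use the definition of $u^{\gamma-\gamma_*}$ to obtain
\begin{equation}\label{eq:R}
\begin{aligned}
\mathcal R={}&\int\rho\,(w\cdot\nabla U)\cdot w+\int(N-N_*)\cdot w\\
&-\int\nabla\CC_b[Y-Y_0]:\nabla w+\eps\int\nabla\big(z_L^{\gamma-\gamma_*}-u^{\gamma-\gamma_*}\big):\nabla w .
\end{aligned}
\end{equation}

\emph{Step 2: estimates of the four terms.} In the first term we integrate the part $\int(w\cdot\nabla W)\cdot w$ by parts. By Sobolev's inequality, the first term is at most
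\[
C\big(\|W\|_3+\|\nabla Z\|_{3/2}+\|\nabla W\|_\infty\big)\|\nabla w\|_2^2\le C_L\eps^{3/5}\|\nabla w\|_2^2 .
\]
The third term is at most $C\|\nabla Y\|_{C^0(B_{2b})}\|\nabla w\|_2$. By \eqref{eq:z}, the fourth is at most $CL^{-1/2}D\|\nabla w\|_2$.

For the second term, note that
\[
\pd_tZ-\eps\nu Z_*'=(\dot\theta-\eps\nu)Z_*'-\CC_b[\pd_tY-\dot Y_0]+\eps\,\pd_tz_L^{\gamma-\gamma_*}.
\]
By Lemma~\ref{lem:ode} and \eqref{eq:star}, its $L^2$ norm is at most $C_L\eps D+C\|\pd_tY\|_{C^0(B_{4b})}$. The same bound holds for $\pd_tU-\eps\nu v_*'$ on $\CB$.

The remaining terms of $N$ are quadratic. In $B_{4b}$ we expand the differences so that one factor is among $U,W,Z,v_*,W_*,Z_*,V_*$ and therefore has size $C_L\eps$. The other factor is among $V-V_*$, $Y$, $Z-Z_*$ and $U-v_*$. The result is bounded in $L^2$ by $C_L\eps(D+\|Y\|_{C^2(B_{4b})})$. Outside $B_{4b}$ we have $N_*=0$ and $|Z|_1\le C_L\min\{D,\eps\}$, while $|V|\le C_L(\eps+D)$ on $B_{2L}$. So the quadratic terms are $O(C_L\eps D)$ there.

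Lemma~\ref{lem:Y} now yields
\[
|\mathcal R|\le C_L\eps^{3/5}\|\nabla w\|_2^2+\big(CL^{-1/2}D+C_L\eps^{1/2}\CM D+C_L\eps\zeta\big)\|\nabla w\|_2 .
\]
Put $\mathcal A=\int_0^T\|\nabla w\|_2^2\,\dd t$. From \eqref{eq:rel}, \eqref{eq:ell} and the maximal theorem we conclude, for $\eps$ small depending on $L$,
\begin{equation}\label{eq:A}
\mathcal A\le C\|v_0\|_2^2+(CL^{-1}+C_L\eps)\|D\|^2+C_L\eps^2|\log\eps| .
\end{equation}

\emph{Step 3: closing the estimate.} Since $|r|=|\omega_w|\le C\|\nabla w\|_2$, Lemma~\ref{lem:ode} and the angular part of \eqref{eq:rigid} give
\[
\eps\sup_{[0,T]}d^2+\|D_\omega\|^2\le C\big(\eps\,d(0)^2+\mathcal A\big).
\]
By \eqref{eq:rigid} and \eqref{eq:Y0},
\[
\|D\|\le C\big(\|D_\omega\|+\mathcal A^{1/2}+\eps^{1/2}\|D\|+\eps\|\zeta\|\big).
\]
Hence $\|D\|^2\le C(\eps\,d(0)^2+\mathcal A+\eps^2|\log\eps|)$, with $C$ independent of $L$. We insert this into \eqref{eq:A}, fix $L$ large, and then take $\eps$ small. Since $|d(0)|\le C(c_0+\eps^{1/4})$, we arrive at
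\begin{equation}\label{eq:final}
\mathcal A+\|D\|^2+\eps\sup_{[0,T]}d^2\le C\big(\|v_0\|_2^2+\eps\,d(0)^2+\eps^{3/2}\big)\le C\eps(c_0+\eps^{1/2}).
\end{equation}

For small $c_0$ and $\eps$, both inequalities in \eqref{eq:boot} hold for small $T$, and \eqref{eq:final} shows that they are strict whenever they hold. By continuity, \eqref{eq:boot} and \eqref{eq:final} hold for all $T$. Thus $D\in L^2(0,\infty)$. By Lemma~\ref{lem:ode}, $\dot\theta-\eps\nu\in L^2(0,\infty)$ and $\gamma-\gamma_*\in H^1(0,\infty)$, so $\gamma-\gamma_*\to0$. Finally,
\[
v-v_*=w+Y-\CC_b[Y-Y_0]+\eps z_L^{\gamma-\gamma_*}
\]
is bounded in $L^2(0,T;H^1(B_R))$ independently of $T$, by \eqref{eq:final} and Lemma~\ref{lem:Y}.
\end{proof}

\section{Bodies with an attracting cycle}\label{sec:body}

Fix a reference origin. For a compact set $\Sigma$ and a rigid field $V$ define
\[
\sR_\Sigma(V)=\inf\big\{\|\nabla u\|_2^2\ \big|\ u\in C_0^\infty(\R^3),\ \dv u=0,\ u=V\text{ near }\Sigma\big\}.
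\]
This is a quadratic form on $\R^6$, and it increases with $\Sigma$. It is immediate from the definition that $\sR_{\Sigma'}\to\sR_\Sigma$ if the compact sets $\Sigma'\supset\Sigma$ shrink to $\Sigma$. For a smooth body, $\sR_\CB$ is the usual resistance matrix.

Let $\sR$ be any positive definite $6\times6$ matrix, and let $M_{ij}$ be the $3\times3$ blocks of $\sR^{-1}$. A weight $\gamma$ acting at the point $p$ exerts the torque $p\times\gamma$. The Stokes fall minimizes $\frac12\|\nabla u\|_2^2-\gamma\cdot V_u(p)$, so for $\sR=\sR_\CB$ the matrix in \eqref{eq:ode} is
\[
A(\sR,p)=M_{21}+M_{22}[p].
\]
The skew part of $M_{22}[p]$ equals $\frac12[(\operatorname{tr}M_{22}-M_{22})p]$, and $\operatorname{tr}M_{22}-M_{22}$ is positive definite. Hence the skew part $[q]$ of $A(\sR,p)$ defines an affine bijection $p\mapsto q$. Let $S(\sR)$ be the symmetric matrix obtained for $q=0$.

\begin{lem}\label{lem:hopf}
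If $S(\sR)$ has three distinct eigenvalues, then there is $p$ such that \eqref{eq:ode} with $A=A(\sR,p)$ has an attracting cycle. This property persists under small changes of $\sR$ and $p$.
\end{lem}

\begin{proof}
For small $q$, the matrix $A$ has a simple eigenvalue near the smallest eigenvalue of $S$, with unit eigenvector $e_3(q)$. Subtracting a multiple of the identity does not change $X$, so we may assume $Ae_3=0$. Complete $e_3$ smoothly to a positively oriented orthonormal basis in which the symmetric part of the upper left $2\times2$ block of $A$ is diagonal. Let $q_1,q_2,q_3$ be the components of $q$ in this basis. They are local coordinates near $q=0$. With $J(x,y)=(-y,x)$ we have
\[
A=\begin{pmatrix}B&0\\c^\top&0\end{pmatrix},\qquad B=\operatorname{diag}(b_1,b_2)+q_3J,\qquad c=(-2q_2,2q_1),
\]
where $b_1$ and $b_2$ are positive and distinct.

In the chart $z=(\gamma_1,\gamma_2)/\gamma_3$, $\gamma_3>0$, equation \eqref{eq:ode} becomes, up to a positive factor,
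\[
z'=JBz-(c\cdot z)Jz-(Jz\cdot Bz)z .
\]
The linear part has trace $-2q_3$. At $q_3=0$ its eigenvalues are $\pm i\sigma_0$ with $\sigma_0=\sqrt{b_1b_2}$. There we substitute $z=(\sqrt{b_2}\,x,\sqrt{b_1}\,y)$ and obtain $x'=-\sigma_0y+f$ and $y'=\sigma_0x+g$, with
\begin{align*}
f&=c_1\sqrt{b_1}\,xy+\frac{c_2b_1}{\sqrt{b_2}}\,y^2-(b_2-b_1)\sigma_0\,x^2y,\\
g&=-\frac{c_1b_2}{\sqrt{b_1}}\,x^2-c_2\sqrt{b_2}\,xy-(b_2-b_1)\sigma_0\,xy^2 .
\end{align*}
By \cite[(3.4.11)]{GH}, the first Lyapunov coefficient $l_1$ is given by
\begin{align*}
16\,l_1={}&f_{xxx}+f_{xyy}+g_{xxy}+g_{yyy}\\
&+\sigma_0^{-1}\big(f_{xy}(f_{xx}+f_{yy})-g_{xy}(g_{xx}+g_{yy})-f_{xx}g_{xx}+f_{yy}g_{yy}\big)\\
={}&\frac{2c_1c_2(b_1^2-b_2^2)}{b_1b_2}.
\end{align*}
Fix small $q_1,q_2\ne0$ with signs such that $l_1<0$. As $q_3$ decreases through $0$, the eigenvalues cross the imaginary axis transversally. By Hopf's theorem \cite[Theorem 3.4.2]{GH}, there is a hyperbolic attracting cycle for all small $q_3<0$. Hyperbolic cycles persist under small perturbations of the vector field.
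\end{proof}

\begin{lem}\label{lem:segment}
If $\Sigma$ is compact and $I$ is a line segment, then $\sR_{\Sigma\cup I}=\sR_\Sigma$.
\end{lem}

\begin{proof}
We may assume that $I$ lies on the first axis, and we write $x=(x_1,x')$. Let $u$ be admissible for $\sR_\Sigma(V)$. Poincar\'e's homotopy formula for the retraction $(x_1,sx')$, $0\le s\le1$, gives a smooth field $\psi$ with $\operatorname{curl}\psi=V-u$. This field vanishes on the axis, and it vanishes near every point of the axis that belongs to $\Sigma$.

Let $\eta(x)=\eta_1(x_1)\eta_2(|x'|)$. Here $\eta_1$ is a fixed cut-off function that equals $1$ near $I$. The logarithmic cut-off $\eta_2$ equals $1$ for $|x'|<\delta^2$, vanishes for $|x'|>\delta$, and satisfies $|\nabla^j\eta_2|\le C|x'|^{-j}/|\log\delta|$ for $j=1,2$. For small $\delta$, the field $u+\operatorname{curl}(\eta\psi)$ equals $V$ near $\Sigma\cup I$. Since $|\psi|\le C|x'|$, we have $\|\nabla^2(\eta\psi)\|_2^2\le C/|\log\delta|$, which tends to $0$ as $\delta\to0$.
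\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:body}]
(a) The open set is given by Lemma~\ref{lem:hopf}. To realize a given point $p$, choose an affine function $\phi$ with $\int_\CB\phi=1$ and $\int_\CB\phi\,y\,\dd y=p$, and put $\rho=1+\delta\phi$ with small $\delta>0$.

(b) We use the classical drag of a circular disc of radius $1$ with normal $\mathbf n$; see \cite[Chapter 5]{HB}. The least Dirichlet integral of a solenoidal field that vanishes at infinity and has trace $\xi$ on the disc is
\[
\tfrac{32}3|\xi|^2+\tfrac{16}3(\mathbf n\cdot\xi)^2 .
\]
This is also the limit of the corresponding values for flat spheroids, so it equals the form $\sR$ of the disc evaluated at $(\xi,0)$.

Let $\Sigma_s$ consist of four discs of radius $s$ with centers $x_k$ and normals $\mathbf n_k$. Two of them have centers $\pm e_1$ and normals $(e_2\pm e_3)/\sqrt2$. The other two have centers $\pm e_2$ and normal $e_2$. As $s\to0$,
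\[
s^{-1}\sR_{\Sigma_s}(V)\to\sR_0(V):=\sum_{k=1}^4\Big(\tfrac{32}3|V(x_k)|^2+\tfrac{16}3(\mathbf n_k\cdot V(x_k))^2\Big).
\]
For the upper bound, add rescaled, compactly supported, almost minimizing fields for the four discs. Their supports are disjoint for small $s$, and the rotation about $x_k$ costs only a correction of relative size $O(s)$. For the lower bound, rescale almost minimizing fields by $y\mapsto x_k+sy$. The rescaled fields are bounded in $L^6$, with gradients bounded in $L^2$, and their weak limits have trace $V(x_k)$ on the unit disc. Weak lower semicontinuity on four disjoint balls then gives the claim.

A direct computation shows that
\[
\sR_0(V)=\tfrac{32}3\big(4|\xi|^2+2\omega_1^2+2\omega_2^2+4\omega_3^2\big)+\tfrac{16}3\big(2\xi_2^2+(\xi_2-\omega_2)^2+(\xi_3+\omega_3)^2\big).
\]
This form is positive definite and splits into three blocks in the variables $(\xi_i,\omega_i)$. Hence $M_{21}$ is diagonal, with one zero, one positive and one negative entry. So $S(\sR_0)=M_{21}$ has three distinct eigenvalues. This property is open and invariant under multiplication of $\sR$ by positive numbers. It therefore holds for $\sR_{\Sigma_s}$ with some fixed small $s$. By Lemma~\ref{lem:hopf} there is $p\notin\Sigma_s$ such that $A(\sR_{\Sigma_s},p)$ has an attracting cycle.

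Join $p$ and the four centers by a polygonal tree that has these five points as its ends and meets the discs only at their centers. Let $\Sigma$ be the union of the tree and the discs. Then $\sR_\Sigma=\sR_{\Sigma_s}$ by Lemma~\ref{lem:segment}. For small $\delta$, thickening $\Sigma$ gives a smooth body $\CB_\delta$, diffeomorphic to a closed ball, with
\[
\Sigma\cup B_\delta(p)\subset\CB_\delta\subset B_{2\delta}(p)\cup\{\operatorname{dist}(\cdot,\Sigma)<\delta^4\}.
\]
As $\delta\to0$, we have $\sR_{\CB_\delta}\to\sR_\Sigma$. The volume of $\CB_\delta$ is at least $c\delta^3$, while its part outside $B_{2\delta}(p)$ has volume $O(\delta^4)$. Hence the centroid of $\CB_\delta$ converges to $p$. By the persistence statement in Lemma~\ref{lem:hopf}, the homogeneous body $\CB_\delta$ has an attracting cycle for small $\delta$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bif} \emph{Bifurcations in Stokes flow sedimentation}, arXiv:2604.03193.
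\bibitem{BFRZ} M. Bravin, E. Feireisl, A. Roy, A. Zarnescu, On the long time behaviour of a system of several rigid bodies immersed in a viscous fluid, arXiv:2505.04372.
\bibitem{EKS} T. Eiter, M. Kyed, Y. Shibata, Periodic $L_p$ estimates by $\mathcal R$-boundedness: applications to the Navier--Stokes equations, \emph{Acta Appl. Math.} 188 (2023).
\bibitem{ES} T. Eiter, Y. Shibata, Viscous flow past a translating body with oscillating boundary, arXiv preprint, March 2023.
\bibitem{EMT} S. Ervedoza, D. Maity, M. Tucsnak, Large time behaviour for the motion of a solid in a viscous incompressible fluid, \emph{Math. Ann.} 385 (2023).
\bibitem{G02} G. P. Galdi, On the motion of a rigid body in a viscous liquid: a mathematical analysis with applications, in \emph{Handbook of Mathematical Fluid Dynamics}, Vol. I, North-Holland, 2002.
\bibitem{Gbook} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.
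\bibitem{G22} G. P. Galdi, Large-time behavior of a rigid body of arbitrary shape in a viscous fluid under the action of prescribed forces and torques, arXiv:2212.11909.
\bibitem{GK} G. P. Galdi, M. Kyed, Time-periodic flow of a viscous liquid past a body, in \emph{Partial Differential Equations in Fluid Mechanics}, Cambridge Univ. Press, 2018.
\bibitem{GS09} G. P. Galdi, A. L. Silvestre, On the motion of a rigid body in a Navier--Stokes liquid under the action of a time-periodic force, \emph{Indiana Univ. Math. J.} 58 (2009).
\bibitem{GGM} O. Gonzalez, A. B. A. Graf, J. H. Maddocks, Dynamics of a rigid body in a Stokes fluid, \emph{J. Fluid Mech.} 519 (2004).
\bibitem{GH} J. Guckenheimer, P. Holmes, \emph{Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields}, Springer, 1983.
\bibitem{HB} J. Happel, H. Brenner, \emph{Low Reynolds Number Hydrodynamics}, Martinus Nijhoff, 1983.
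\bibitem{H23} T. Hishida, Stability of time-dependent motions for fluid-rigid ball interaction, arXiv:2309.13127.
\bibitem{HM} T. Hishida, P. Maremonti, Navier--Stokes flow past a rigid body: attainability of steady solutions as limits of unsteady weak solutions, starting and landing cases, arXiv:1704.00452.
\bibitem{KPS} G. Karch, D. Pilarczyk, M. E. Schonbek, $L^2$-asymptotic stability of singular solutions to the Navier--Stokes system of equations in $\R^3$, \emph{J. Math. Pures Appl.} 108 (2017).
\bibitem{LP} J. Llibre, C. Pessoa, Phase portraits for quadratic homogeneous polynomial vector fields on $\mathbb S^2$, \emph{Rend. Circ. Mat. Palermo} 58 (2009).
\bibitem{Serre} D. Serre, Chute libre d'un solide dans un fluide visqueux incompressible. Existence, \emph{Japan J. Appl. Math.} 4 (1987).
\bibitem{W72} H. F. Weinberger, Variational properties of steady fall in Stokes flow, \emph{J. Fluid Mech.} 52 (1972).
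\bibitem{W73} H. F. Weinberger, On the steady fall of a body in a Navier--Stokes fluid, \emph{Proc. Sympos. Pure Math.} 23 (1973).
\bibitem{Z} Q. S. Zhang, Global solutions of Navier--Stokes equations with large $L^2$ norms in a new function space, \emph{Adv. Differential Equations} 9 (2004).
\end{thebibliography}

\end{document}
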